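\documentclass[a4paper,10pt,DIV=13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,lmodern,parskip,enumitem,hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\La}{\Lambda}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\de}{\mathsf{d}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\bD}{\bar D}
\newcommand{\hal}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\LARGE The universal thermal Casimir force between classical Coulomb gases at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
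We prove that two plates filled with a charge-symmetric classical Coulomb gas, at a large distance $D$ from each other, attract with a force per unit area $\frac{\zeta(3)}{8\pi\beta D^3}\big(1+O(\frac{\log D}{D})\big)$, whatever their composition and thickness. For two large bodies of arbitrary shape, the interaction free energy converges to the determinant predicted for ideal conductors.

The results hold at every temperature and every activity for extended charges, and at every temperature below an explicit activity for charged hard spheres. Earlier derivations rely on screening hypotheses or on formal expansions. The proofs combine Gaussian domination with a variance bound obtained by inserting and removing single ions.
\end{abstract}

\section{Introduction}
Let $\beta>0$, let $\La\subset\R^3$ be a bounded Borel set (the \emph{container}) and let $S$ be a finite set of \emph{species}. A particle of species $s$ at $x$ carries the charge distribution $\nu_{x,s}$, the translate by $x$ of a signed measure $\nu_s$. A configuration $X=((x_1,s_1),\dots,(x_n,s_n))$ has charge distribution $\rho:=\sum_i\nu_{x_i,s_i}$. We write the Coulomb energy in terms of the scalar product
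\begin{equation}\label{def:ip}
\ip{\mu}{\mu'}:=\beta\iint\frac{\mathrm{d}\mu(x)\dd\mu'(y)}{|x-y|},\qquad \|\mu\|^2:=\ip{\mu}{\mu}.
\end{equation}
Given activities $z_s:\La\to[0,\infty)$ and an even pair potential $u:\R^3\to[0,\infty]$, all measurable, the grand canonical partition function is
\begin{equation}\label{def:Z}
Z_\La:=\sum_{n\ge0}\frac1{n!}\sum_{s_1,\dots,s_n}\int_{\La^n}\exp\Big(-\hal\|\rho\|^2-\sum_{i<j}u(x_i-x_j)\Big)\prod_{i=1}^nz_{s_i}(x_i)\dd x_i .
\end{equation}
We denote the associated Gibbs measure by $\PP$ and its expectation by $\E$. The container is surrounded by vacuum, and no boundary condition is imposed on the electric field. We assume:
\begin{enumerate}[label=(A\arabic*)]
\item \emph{Finite size.} For some $R>0$, the function $u$ and the measures $\nu_s$ vanish outside the closed ball of center $0$ and radius $R$. Each $|\nu_s|$ has a bounded Coulomb potential, and $\nu_s(\R^3)\in\mathbb Z$.
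\item \emph{Charge symmetry.} There is an involution $s\mapsto\bar s$ of $S$ with $\nu_{\bar s}=-\nu_s$ and $z_{\bar s}=z_s$.
\item \emph{Presence of ions.} For one species, denoted by $+$, the measure $\nu_+$ is a probability measure and $z_+\ge z_0>0$ on $\La$.
\item \emph{Bound on the activity.} We have $\sum_sz_s\le z_1$ on $\La$, where $e\,z_1\kappa<1$ and $\kappa:=\int(1-e^{-u})$.
\end{enumerate}
When $u=0$, any $z_1$ is allowed in (A4). There is never any condition on $\beta$. Throughout, the constants $C,c,D_0>0$ depend only on $\beta,R,u,(\nu_s),z_0,z_1$.

\subsubsection*{The Casimir problem.}
Let $\La_1,\La_2$ be two containers at distance larger than $2R$. Their \emph{interaction free energy} is
\begin{equation}\label{def:W}
W(\La_1,\La_2):=-\frac1\beta\log\frac{Z_{\La_1\cup\La_2}}{Z_{\La_1}Z_{\La_2}}.
\end{equation}
The mean charge density vanishes by symmetry, so $W$ is entirely due to thermal fluctuations. It is predicted that at large distances $W$ forgets the nature of the two gases and takes the value obtained for ideal conductors. For parallel plates, this means a force per unit area $-\zeta(3)/(8\pi\beta D^3)$, which is the classical limit of Lifshitz's formula \cite{Lif}. The problem is to derive this law from \eqref{def:Z}, see \cite{FJT,JS,BM,MB}. The difficulty is that it rests on \emph{perfect screening}, that screening must be known up to the boundary, and that the effect is much smaller than the surface free energy.

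\subsection{Main results}
\paragraph{The force between two plates.}
For $1\le h_1,h_2\le L$, consider
\begin{equation}\label{def:plates}
\La_1:=[0,L]^2\times[-h_1,0],\qquad\La_2:=[0,L]^2\times[D,D+h_2].
\end{equation}
The activities may differ in the two plates. Those of $\La_2$ are translated with it when $D$ varies. Write $W(D)$ for \eqref{def:W}. Then $F(D):=-W'(D)$ is the vertical component of the mean Coulomb force exerted on the upper plate.

\begin{theorem}\label{theo:force}
For $D_0\le D\le L$ we have
\[
\left|\frac{F(D)}{L^2}+\frac{\zeta(3)}{8\pi\beta D^3}\right|\le C\left(\frac{\log D}{D^4}+\frac1{LD^2}\right).
\]
\end{theorem}
The second error term is an edge effect, which disappears as $L\to\infty$.

\paragraph{Free energy and neutral plates.}
It is also customary to require each plate to be exactly neutral, as in \cite{BM}. Let $W^0(D)$ be defined by \eqref{def:W}, with the three partition functions restricted to configurations in which each plate has zero net charge.

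\begin{theorem}\label{theo:free}
For $D_0\le D\le L$ we have
\[
\left|\frac{W(D)}{L^2}+\frac{\zeta(3)}{16\pi\beta D^2}\right|\le C\left(\frac{\log D}{D^3}+\frac1{LD}\right),\qquad |W^0(D)-W(D)|\le C\log L.
\]
\end{theorem}

\paragraph{Charge fluctuations of a macroscopic body.}
Let $\HH$ be the Hilbert space of real distributions of finite energy \eqref{def:ip}. If $A$ is bounded, let $P_A$ be the orthogonal projection onto the elements of $\HH$ supported in $\bar A$. Physically, $-P_A\mu$ is the charge that $\mu$ induces on a grounded conductor $A$. Let $\rho^\ell$ be $\ell^{-1/2}$ times the push-forward of $\rho$ by $x\mapsto x/\ell$.

\begin{theorem}\label{theo:CLT}
Let $A$ be a bounded open set with Lipschitz boundary and let $\La=\ell A$. For all $\mu\in\HH$,
\[
\lim_{\ell\to\infty}\E\big[e^{\ip{\mu}{\rho^\ell}}\big]=e^{\frac12\|P_A\mu\|^2}.
\]
\end{theorem}
In particular, the net charge divided by $\sqrt\ell$ is asymptotically Gaussian, with variance $\beta^{-1}$ times the capacity of $A$. The fluctuations of the potential outside the body are those predicted by Jancovici \cite{Jan}.

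\paragraph{Bodies of arbitrary shape.}
\begin{theorem}\label{theo:shape}
Let $A,B$ be bounded open sets with Lipschitz boundaries and disjoint closures. Then $P_AP_BP_A$ is trace class with norm less than $1$, and
\[
\lim_{\ell\to\infty}W(\ell A,\ell B)=\frac1{2\beta}\log\det\big(1-P_AP_BP_A\big).
\]
\end{theorem}
The determinant depends on the geometry only. It is the static term of the scattering formula for Dirichlet obstacles \cite{KK}. In Theorems \ref{theo:CLT} and \ref{theo:shape} the activities may depend on $\ell$, with $z_0,z_1$ fixed.

\subsection{Examples}
\paragraph{Extended charges.} For $u=0$ and $S=\{+,-\}$ we get the two-component plasma with smeared charges. All temperatures and activities are covered, so we need to know nothing about its phase diagram.

\paragraph{Charged hard spheres.} The restricted primitive model of electrolytes consists of point charges $\pm1$ with hard cores of diameter $R$ and activity $z$. By Newton's theorem it is of the form \eqref{def:Z}, where $\nu_+$ is uniform on the sphere of radius $R/2$ and $z_\pm=ze^{\beta/R}$. Our results apply for every $\beta$ as soon as
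\[
\tfrac{8\pi e}{3}\,zR^3e^{\beta/R}<1 .
\]

\paragraph{Polar media.} The set $S$ may also contain neutral polar molecules with finitely many orientations. An arbitrarily small activity of ions is then enough to produce the amplitude of an ideal conductor, at distances that depend on $z_0$. This agrees with the picture proposed in \cite{Pit,DL} for poor conductors.

\subsection{Connection with the literature}
\paragraph{Microscopic derivations of the force.}
Forrester, Jancovici and T\'ellez \cite{FJT} obtained universal amplitudes under the hypothesis that the charges screen like a macroscopic conductor; see also \cite{JS}. The work closest to ours is that of Buenzli and Martin \cite{BM}, reviewed in \cite{MB} and extended to quantum charges in \cite{BM2}. They compute the force between two slabs of a general classical fluid by resumming Mayer graphs, and they trace its universality to screening sum rules. The convergence of these expansions is not established. To our knowledge, the law had not been proved for an interacting gas in three dimensions.

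\paragraph{Rigorous results on screening.}
Debye screening was proved by cluster expansions, in dilute or weakly coupled regimes, by Brydges \cite{Bry} and by Brydges and Federbush \cite{BF}. Federbush and Kennedy \cite{FK} treated a ball surrounded by vacuum, and Kennedy \cite{Ken} justified the mean-field limit. For recent results in two dimensions, see \cite{BL,DAL}. These works give finer information than we need. We use no expansion and prove no exponential decay.

\paragraph{Origin of the tools.}
The Gaussian upper bound of Section \ref{sec:dom} is the sine-Gordon argument of Fr\"ohlich and Park \cite{Fro,FP}. We extend it to repulsive cores using the classical bounds of Groeneveld and Penrose \cite{Gro,Pen}. The matching lower bound uses the Georgii--Nguyen--Zessin (GNZ) equation \cite{Geo,NZ}. Lower bounds on variances by particle insertion go back to Ginibre \cite{Gin}, and were derived from the GNZ equation by Dereudre and Flimmel \cite{DF} for short-range interactions. Second moments of the type computed in Section \ref{sec:screen} appear in \cite{BMP}. The point here is that, for a suitably normalized insertion rate, this second moment reproduces the Coulomb energy with the exact constant.

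\subsection{Open questions}
Our results do not cover the full class of fluids considered in \cite{BM}.
\begin{itemize}
\item Does the law hold without the charge symmetry (A2)?
\item Does it hold for hard spheres at activities beyond (A4)?
\end{itemize}
In both cases we lose the positivity behind Section \ref{sec:dom}. Dense phases may also carry non-uniform surface dipole layers, so some restriction may be necessary.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects some facts about the space $\HH$.
\item In Section \ref{sec:dom} we show that charges fluctuate at most as in an ideal conductor, and we define the \emph{screening defect} $\Gamma$, which measures the difference.
\item In Section \ref{sec:screen} we bound $\Gamma$. This is the main estimate.
\item Theorems \ref{theo:force} to \ref{theo:shape} are proved in Sections \ref{sec:force} to \ref{sec:shape}, and an appendix contains the proofs of two auxiliary lemmas.
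\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $\nu:=\nu_+$, $\nu_x:=\nu_{x,+}$ and $v(x-y):=\ip{\nu_x}{\nu_y}$. By (A1) and (A3),
\begin{equation}\label{v}
0\le v(x)\le\frac C{1+|x|}.
\end{equation}
The symbol $\|\cdot\|$ always denotes the energy norm (or the associated operator norm). A \emph{block of size} $r\ge1$ is a translate of $[0,r)^2\times[0,1)$. It has volume $r^2$.

\subsection{The energy space}
The space $\HH$ is the homogeneous Sobolev space $\dot H^{-1}(\R^3)$, with
\begin{equation}\label{norm}
\|\mu\|^2=4\pi\beta\int\frac{|\hat\mu(k)|^2}{|k|^2}\frac{\mathrm{d}k}{(2\pi)^3}=4\pi\beta\sup_{f\in C_c^\infty\setminus\{0\}}\frac{\mu(f)^2}{\int|\nabla f|^2}.
\end{equation}
For $K$ compact, $\HH_K$ is the closed subspace of elements supported in $K$. The map $\mathcal D_\ell$, defined as $\ell^{1/2}$ times the push-forward by $x\mapsto\ell x$, is unitary on $\HH$ and sends $\HH_K$ onto $\HH_{\ell K}$. Note that $\rho^\ell=\mathcal D_\ell^{-1}\rho$.

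\begin{lemma}\label{lem:elem}
Let $\xi\in L^2(\R^3)$ have bounded support.
\begin{enumerate}[label=(\roman*)]
\item We have $\|\xi*\nu\|\le\|\xi\|$ and $\|\xi-\xi*\nu\|^2\le C\int\xi^2$.
\item If $\xi$ is supported in a union of disjoint blocks of size $r$ and has integral zero on each of them, then $\|\xi\|^2\le Cr^2\int\xi^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use the first formula in \eqref{norm} with $|\hat\nu|\le1$ and $|1-\hat\nu(k)|\le R|k|$. For (ii), use the second formula, subtract from $f$ its mean on each block, and apply the Poincar\'e inequality.
\end{proof}

\begin{lemma}\label{lem:H}\
\begin{enumerate}[label=(\roman*)]
\item If $A$ is a bounded open set with Lipschitz boundary, then $C_c^\infty(A)$ is dense in $\HH_{\bar A}$.
\item If $K,K'$ are disjoint compact sets, then $P_KP_{K'}$ is Hilbert--Schmidt and has norm less than $1$.
\end{enumerate}
\end{lemma}
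These facts are standard. Proofs are recalled in Appendix \ref{app:H}.

\section{Gaussian domination and the screening defect}\label{sec:dom}
\subsection{The repulsive gas with a signed activity}
For $w:\La\to\R$ bounded and measurable, let
\[
\Xi(w):=\sum_{n\ge0}\frac1{n!}\int_{\La^n}e^{-\sum_{i<j}u(x_i-x_j)}\prod_iw(x_i)\dd x_i .
\]
By (A4) there is a unique $a\in[0,1)$ such that $a=z_1\kappa e^a$.

\begin{lemma}\label{lem:Xi}
If $|w|\le z_1$, then $\Xi(w)>0$, and $\Xi(we^{-u(\cdot-x)})\le e^a\,\Xi(w)$ for all $x\in\R^3$.
\end{lemma}
This is a form of the bounds of \cite{Gro,Pen}. We prove it in Appendix \ref{app:Xi}.

\subsection{The sine-Gordon representation}
Let $\phi$ be the centered Gaussian process on $\HH$ with covariance $\ip\cdot\cdot$, and denote its expectation by $\mathbf E$. Since $x\mapsto\nu_{x,s}$ is continuous in $\HH$, we may take $\phi(\nu_{x,s})$ jointly measurable in $x$ and the randomness. By (A2), the function
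\[
w_\phi(x):=\sum_sz_s(x)e^{i\phi(\nu_{x,s})}=\sum_sz_s(x)\cos\phi(\nu_{x,s})
\]
is real, and $|w_\phi|\le z_1$. Inserting $e^{-\frac12\|\rho\|^2}=\mathbf E[e^{i\phi(\rho)}]$ in \eqref{def:Z} gives $Z_\La=\mathbf E[\Xi(w_\phi)]$. By Lemma \ref{lem:Xi},
\[
\widetilde{\mathbf E}[\,\cdot\,]:=Z_\La^{-1}\,\mathbf E[\,\cdot\;\Xi(w_\phi)]
\]
is the expectation under a \emph{probability} measure with bounded density. We define the \emph{screening defect} of $\mu\in\HH$ as
\[
\Gamma(\mu):=\widetilde{\mathbf E}\big[\phi(\mu)^2\big].
\]

\begin{proposition}\label{prop:dom}
For all $\mu\in\HH$ we have
\begin{gather}
e^{\frac12\|\mu\|^2}\big(1-\hal\Gamma(\mu)\big)\le\E\big[e^{\ip\mu\rho}\big]\le e^{\frac12\|\mu\|^2},\label{mgf}\\
\E\big[\ip\mu\rho^2\big]=\|\mu\|^2-\Gamma(\mu).\label{var}
\end{gather}
In particular $\sqrt\Gamma$ is a seminorm, and for all $\mu,\mu'\in\HH$,
\begin{equation}\label{semi}
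\Gamma(\mu)\le\|\mu\|^2,\qquad\sqrt{\Gamma(\mu)}\le\sqrt{\Gamma(\mu')}+\|\mu-\mu'\|.
\end{equation}
Moreover, for every bounded measurable $h\ge0$,
\begin{equation}\label{ruelle}
\E\Big[\prod_i(1+h(x_i))\Big]\le\exp\Big(z_1e^a\int h\Big).
\end{equation}
\end{proposition}
\begin{proof}
We have $e^{-\frac12\|\rho\|^2+\ip\mu\rho}=e^{\frac12\|\mu\|^2}\mathbf E[e^{i\phi(\rho)-i\phi(\mu)}]$. Summing over configurations and taking the real part yields
\[
\E\big[e^{\ip\mu\rho}\big]=e^{\frac12\|\mu\|^2}\,\widetilde{\mathbf E}[\cos\phi(\mu)].
\]
This gives \eqref{mgf}. Replacing $\mu$ by $t\mu$ and expanding to second order in $t$ gives \eqref{var}, hence \eqref{semi}.

The left-hand side of \eqref{ruelle} equals $Z_\La^{-1}\mathbf E[\Xi(w_\phi(1+h))]$. Expanding in powers of $h$, we have
\[
\Xi(w(1+h))=\sum_{n\ge0}\frac1{n!}\int_{\La^n}e^{-\sum_{i<j}u(x_i-x_j)}\,\Xi\Big(w\prod_ie^{-u(\cdot-x_i)}\Big)\prod_ih(x_i)w(x_i)\dd x_i.
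\]
Applying Lemma \ref{lem:Xi} $n$ times, the factor $\Xi(\cdots)$ lies in $(0,e^{na}\Xi(w)]$, and \eqref{ruelle} follows.
\end{proof}

\subsection{An upper bound on the attraction}
If $\rho,\rho'$ are the charges of two \emph{independent} gases in containers at distance larger than $2R$, then
\begin{equation}\label{ratio}
e^{-\beta W(\La_1,\La_2)}=\E\big[e^{-\ip\rho{\rho'}}\big].
\end{equation}

\begin{lemma}\label{lem:two}
Let $K,K'$ be disjoint compact sets and $T:=P_KP_{K'}$. Let $\rho\in\HH_K$ and $\rho'\in\HH_{K'}$ be independent random elements which both satisfy the upper bound in \eqref{mgf}. If $p>0$ and $p\|T\|<1$, then
\[
1\le\E\big[e^{-p\ip\rho{\rho'}}\big]\le\det(1-p^2TT^*)^{-1/2}.
\]
\end{lemma}
\begin{proof}
The hypothesis implies that $\ip\mu{\rho'}$ is centered for all $\mu$. The lower bound follows from Jensen's inequality, conditionally on $\rho$.

By Lemma \ref{lem:H} we may write $T=\sum_nt_n\,e_n\ip{e_n'}\cdot$, with $(e_n),(e_n')$ orthonormal and $\sum t_n^2<\infty$. Since $\ip\rho{\rho'}=\ip{T^*\rho}{\rho'}$, integrating over $\rho'$ bounds the expectation by $\E[\exp(\frac{p^2}2\sum_nt_n^2\ip{e_n}\rho^2)]$. Let $(\xi_n)$ be standard Gaussian variables, independent of each other and of $\rho$. For $N$ finite,
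\[
\E\Big[e^{\frac{p^2}2\sum_{n\le N}t_n^2\ip{e_n}\rho^2}\Big]=\E\Big[e^{p\sum_{n\le N}t_n\xi_n\ip{e_n}\rho}\Big]\le\E\Big[e^{\frac{p^2}2\sum_{n\le N}t_n^2\xi_n^2}\Big]=\prod_{n\le N}(1-p^2t_n^2)^{-1/2}.
\]
We conclude by monotone convergence.
\end{proof}

\section{The screening estimate}\label{sec:screen}
\subsection{Heuristics}
By \eqref{var}, an upper bound on $\Gamma$ is a lower bound on a variance. We obtain one by exhibiting an observable that is strongly correlated with the charge. Suppose that ions are added at a rate proportional to $g(x)$ and removed at the rate dictated by detailed balance. The covariance of the net rate of change with the charge is explicit. Its variance is, to leading order, the Coulomb energy of the added charge, because inserting an ion at $x$ multiplies the rate of removal at $y$ by $e^{v(x-y)}\approx1+v(x-y)$.

Repulsive cores prevent us from inserting at a deterministic rate. We therefore normalize the rate in each block by the free volume of that block.

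\subsection{Statement and proof}
\begin{proposition}\label{prop:screen}
Let $\mathcal B$ be a finite family of disjoint blocks of size $r\ge1$ contained in $\La$. Let $g$ be constant on each of them and zero elsewhere. Then
\begin{equation}\label{screen}
\Gamma(g)\le Cr^2\int g^2+C\iint|g(x)||g(y)|\left(\frac1{(1+|x-y|)^2}+\frac{e^{-cr^2}}{1+|x-y|}\right)\mathrm{d}x\dd y .
\end{equation}
\end{proposition}
The constants do not depend on $\La$, and the blocks may touch its boundary.

\begin{proof}
Let $\gamma:=g*\nu$. By \eqref{semi} and Lemma \ref{lem:elem}(i), it is enough to bound $\Gamma(\gamma)$. We write $X+x$ for the configuration $X$ with an additional particle $(x,+)$, and $X\setminus i$ for $X$ without its $i$-th particle. All the observables below are bounded by $C'e^{C'n}$, where $n$ is the number of particles and $C'$ may depend on $\La$ and $g$. They are integrable because $\PP$ has a bounded density with respect to a Poisson process.

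\paragraph{Step 1. The rates.}
Let $u_x(X):=\sum_iu(x-x_i)$. Adding $(x,+)$ to $X$ multiplies its weight in \eqref{def:Z} by
\[
\lambda(x,X):=z_+(x)\exp\big(-u_x(X)-\ip{\nu_x}\rho-\hal\|\nu\|^2\big).
\]
This gives the GNZ equation: for any observable $f$,
\begin{equation}\label{GNZ}
\E\Big[\sum_{i:\,s_i=+}f(x_i,X\setminus i)\Big]=\E\Big[\int_\La f(x,X)\lambda(x,X)\dd x\Big].
\end{equation}
For $B\in\mathcal B$, let $p_B(X):=r^{-2}\int_Be^{-u_x(X)}\dd x$ be the free fraction of $B$. We call $B$ \emph{bad} if $p_B<\frac{1-a}2$, and \emph{good} otherwise. For $x$ in a block, which we denote by $B(x)$, set
\begin{gather*}
\theta(x,X):=\frac1{\max\big(p_{B(x)}(X),\frac{1-a}2\big)},\qquad \bb(x,X):=\theta(x,X)\,e^{-u_x(X)},\\
\de(x,X):=\frac{\theta(x,X)}{z_+(x)}\,e^{\ip{\nu_x}\rho+\frac12\|\nu\|^2}.
\end{gather*}
Then $\lambda\de=\bb$ and $0\le\bb\le\theta\le C$. The average of $\bb(\cdot,X)$ over a good block is exactly $1$. Moreover, (A3) and \eqref{mgf} give
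\begin{equation}\label{Ed}
\E[\de(x,X)]\le C.
\end{equation}

\paragraph{Step 2. Bad blocks are rare.}
We claim that
\begin{equation}\label{bad}
\PP(B\text{ is bad})\le e^{-cr^2}.
\end{equation}
Let $h(y):=\int_B(1-e^{-u(x-y)})\dd x$, so that $0\le h\le\kappa$ and $\int h=\kappa r^2$. Let $Y:=\sum_ih(x_i)$. Since $1-e^{-u_x(X)}\le\sum_i(1-e^{-u(x-x_i)})$, we have $p_B\ge1-Y/r^2$. Thus $Y>\frac{1+a}2r^2$ whenever $B$ is bad. If $\kappa=0$ this never happens. Otherwise, \eqref{ruelle} and the convexity of the exponential give, for $t>0$,
\[
\E[e^{tY}]\le\exp\Big(z_1e^a\int(e^{th}-1)\Big)\le\exp\Big(a\,r^2\,\frac{e^{t\kappa}-1}\kappa\Big).
\]
As $a<\frac{1+a}2$, Markov's inequality with a small fixed $t$ proves \eqref{bad}.

\paragraph{Step 3. The test observable.}
Define an observable $\G$ and a random charge distribution $\gamma_X$ by
\[
\G(X):=\int g(x)\bb(x,X)\dd x-\sum_{i:\,s_i=+}g(x_i)\,\de(x_i,X\setminus i),\qquad\gamma_X:=\big(g\,\bb(\cdot,X)\big)*\nu .
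\]
By \eqref{GNZ} and $\lambda\de=\bb$, we have for any observable $f$
\begin{equation}\label{IBP}
\E[f\,\G]=-\E\Big[\int g(x)\bb(x,X)\big(f(X+x)-f(X)\big)\dd x\Big].
\end{equation}
With $f=\ip\gamma\rho$ this reads $\E[\ip\gamma\rho\G]=-\E[\ip\gamma{\gamma_X}]$. Together with \eqref{var}, we get
\[
0\le\E\big[(\ip\gamma\rho+\G)^2\big]=\|\gamma\|^2-\Gamma(\gamma)-2\E[\ip\gamma{\gamma_X}]+\E[\G^2].
\]
Equivalently,
\begin{equation}\label{key}
\Gamma(\gamma)\le\E\big[\|\gamma-\gamma_X\|^2\big]+\Big(\E[\G^2]-\E\big[\|\gamma_X\|^2\big]\Big).
\end{equation}

\paragraph{Step 4. The second moment of $\G$.}
By definition,
\begin{multline*}
\G(X+x)-\G(X)=-g(x)\de(x,X)+\int g(y)\big(\bb(y,X+x)-\bb(y,X)\big)\dd y\\
-\sum_{i:\,s_i=+}g(x_i)\big(\de(x_i,(X\setminus i)+x)-\de(x_i,X\setminus i)\big).
\end{multline*}
Insert this in \eqref{IBP} with $f=\G$, and apply \eqref{GNZ} to the sum over $i$. Using
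\[
\lambda(y,X)\,\de(y,X+x)=\theta(y,X+x)\,e^{-u_y(X)}e^{v(x-y)},
\]
we obtain
\begin{equation}\label{G2}
\E[\G^2]=\int g(x)^2\,\E[\bb(x,X)\de(x,X)]\dd x+\iint g(x)g(y)\,\E[J(x,y)]\dd x\dd y,
\end{equation}
where
\begin{multline*}
J(x,y):=\bb(x,X+y)\Big(\theta(y,X+x)e^{-u_y(X)}e^{v(x-y)}-\bb(y,X)\Big)\\
-\bb(x,X)\big(\bb(y,X+x)-\bb(y,X)\big).
\end{multline*}
We always have $|J|\le C$. Say that $x,y$ are \emph{near} if $\operatorname{dist}(y,B(x))\le R$ or $\operatorname{dist}(x,B(y))\le R$. If they are not near, then adding $x$ does not change $\theta(y,\cdot)$ or $\bb(y,\cdot)$, and vice versa. In that case
\[
J(x,y)=\bb(x,X)\bb(y,X)\big(e^{v(x-y)}-1\big).
\]
On the other hand,
\[
\|\gamma_X\|^2=\iint g(x)g(y)\,\bb(x,X)\bb(y,X)\,v(x-y)\dd x\dd y.
\]
The two integrands therefore differ by at most $C|g(x)||g(y)|$ on near pairs, and by at most $C|g(x)||g(y)|v(x-y)^2$ on the others.

The points near a given $x$ lie in a box of sides $Cr$, $Cr$ and $C$. Since nearness is symmetric, $\iint_{\text{near}}|g(x)||g(y)|\le Cr^2\int g^2$. With \eqref{v}, \eqref{Ed} and \eqref{G2}, we conclude that
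\begin{equation}\label{second}
\E[\G^2]-\E\big[\|\gamma_X\|^2\big]\le Cr^2\int g^2+C\iint\frac{|g(x)||g(y)|}{(1+|x-y|)^2}\dd x\dd y.
\end{equation}

\paragraph{Step 5. The inserted charge is almost deterministic.}
Write $g\,(1-\bb(\cdot,X))=\xi_{\rm good}+\xi_{\rm bad}$ according to the type of the block, so that $\gamma-\gamma_X=(\xi_{\rm good}+\xi_{\rm bad})*\nu$. Since $g$ is constant on blocks, $\xi_{\rm good}$ has integral zero on every block. Lemma \ref{lem:elem} gives
\[
\|\xi_{\rm good}*\nu\|^2\le Cr^2\int g^2.
\]
For the other term, \eqref{v} and \eqref{bad} give
\[
\E\big[\|\xi_{\rm bad}*\nu\|^2\big]\le C\iint|g(x)||g(y)|\,\PP(B(x)\text{ is bad})\,v(x-y)\dd x\dd y\le Ce^{-cr^2}\iint\frac{|g(x)||g(y)|}{1+|x-y|}\dd x\dd y.
\]
Inserting these two bounds and \eqref{second} in \eqref{key} proves \eqref{screen}.
\end{proof}

\section{The force between two plates: proof of Theorem \ref{theo:force}}\label{sec:force}
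We take $\La=\La_1\cup\La_2$ as in \eqref{def:plates}, with $D_0\ge4R+2$ large enough. Points are written $y=(y',y_3)$ with $y'\in\R^2$. Let $E(y):=-\nabla_y\int|x-y|^{-1}\dd\rho(x)$ be the electric field. The force on the upper plate is the flux of the Maxwell stress tensor through the middle plane, so
\begin{equation}\label{maxwell}
F(D)=-\frac1{8\pi}\int_{\R^2}\mathcal T(y')\dd y',\qquad\mathcal T(y'):=\E\big[E_3^2-E_1^2-E_2^2\big]\big(y',\tfrac D2\big).
\end{equation}

\paragraph{Step 1. Induced charges.}
The measure $\rho$ is supported in $H:=\{x_3\le R\}\cup\{x_3\ge D-R\}$. Let $\bD:=D-2R$ and $y=(y',R+t)$ with $0<t<\bD$. Let $\sigma_y$ be the measure carried by the planes $\{x_3=R\}$ and $\{x_3=D-R\}$ whose densities have the respective Fourier transforms
\[
e^{-iq\cdot y'}\,\frac{\sinh k(\bD-t)}{\sinh k\bD},\qquad e^{-iq\cdot y'}\,\frac{\sinh kt}{\sinh k\bD}\qquad(q\in\R^2,\ k:=|q|).
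\]
The horizontal Fourier transform of $1/|x|$ is $\frac{2\pi}ke^{-k|x_3|}$, and
\[
\sinh k(\bD-t)+e^{-k\bD}\sinh kt=e^{-kt}\sinh k\bD.
\]
This identity and its image under $t\mapsto\bD-t$ show that the potential of $\sigma_y$ equals $1/|x-y|$ at every $x\in H$. Setting $\sigma^j_y:=\partial_{y_j}\sigma_y$, we deduce that $E_j(y)=-\beta^{-1}\ip{\sigma_y^j}\rho$. By \eqref{var},
\begin{equation}\label{Ej}
\beta^2\,\E\big[E_j(y)^2\big]=\|\sigma_y^j\|^2-\Gamma(\sigma_y^j).
\end{equation}

\paragraph{Step 2. The main term.}
For a second point $\tilde y=(\tilde y',R+\tilde t)$ in the gap, we have
\[
\ip{\sigma_y}{\sigma_{\tilde y}}=\beta\int\frac{\mathrm{d}\sigma_y(x)}{|x-\tilde y|}=\beta\int_{\R^2}e^{iq\cdot(\tilde y'-y')}\,\frac{2\pi}k\,\frac{e^{-k\tilde t}\sinh k(\bD-t)+e^{-k(\bD-\tilde t)}\sinh kt}{\sinh k\bD}\,\frac{\mathrm{d}q}{(2\pi)^2}.
\]
We apply $\partial_{y_3}\partial_{\tilde y_3}-\partial_{y_1}\partial_{\tilde y_1}-\partial_{y_2}\partial_{\tilde y_2}$, which acts as $\partial_t\partial_{\tilde t}-k^2$, and then set $\tilde y=y$. Each of the two terms in the numerator becomes $k^2e^{-k\bD}$. Hence
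\begin{equation}\label{main}
\|\sigma_y^3\|^2-\|\sigma_y^1\|^2-\|\sigma_y^2\|^2=\beta\int_0^\infty\frac{4k^2}{e^{2k\bD}-1}\dd k=\frac{\beta\,\zeta(3)}{\bD^3}.
\end{equation}

\paragraph{Step 3. The defect.}
From now on $y_3=D/2$, and $\tau$ is the distance from $y'$ to the boundary of $[0,L]^2$. We claim that for $y'\in[0,L]^2$ and $j=1,2,3$,
\begin{equation}\label{defect}
\Gamma(\sigma_y^j)\le\frac{C\log D}{D^4}+\frac C{D^3(1+\tau/D)^2}.
\end{equation}
Since $\sqrt\Gamma$ is a seminorm, we may treat the two planes separately. We consider the lower one, the upper one being identical. The density of $\sigma_y^j$ on this plane is
\[
\omega(x')=\bD^{-3}\psi_j\big((x'-y')/\bD\big),
\]
where $\hat\psi_j(q)=-iq_j/(2\cosh\frac k2)$ for $j=1,2$ and $\hat\psi_3(q)=-k/(2\sinh\frac k2)$. These are Schwartz functions, so
\begin{equation}\label{omega}
\int\omega^2\le CD^{-4},\qquad\int|\omega|\le CD^{-1}.
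\end{equation}
We approximate $\omega\otimes\delta_R$ in three stages by a function to which Proposition \ref{prop:screen} applies.

\emph{Restriction to the plate.} Let $\omega_0:=\omega\ind_{[0,L]^2}$. We have $|\omega-\omega_0|\le CD^{-3}(1+\tau/D)^{-1}(1+|x'-y'|/D)^{-3}$, so by scaling
\[
\|(\omega-\omega_0)\otimes\delta_R\|^2\le CD^{-3}(1+\tau/D)^{-2}.
\]

\emph{Moving into the plate.} For every height $h$,
\[
\|\omega_0\otimes(\delta_R-\delta_h)\|^2=2\beta\int\frac{2\pi}k\big(1-e^{-k|R-h|}\big)|\hat\omega_0(q)|^2\frac{\mathrm{d}q}{(2\pi)^2}\le4\pi\beta|R-h|\int\omega^2.
\]
Let $g_0:=\omega_0\otimes\ind_{[-1,0)}$. Averaging over $h\in[-1,0)$ gives $\|\omega_0\otimes\delta_R-g_0\|^2\le CD^{-4}$.

\emph{Averaging over blocks.} Let $r_0:=(2c^{-1}\log D)^{1/2}$, with $c$ as in \eqref{screen}. For $D_0$ large enough we have $1\le r_0\le L$, so we can choose $r\in[r_0,2r_0]$ with $L/r$ an integer. Tile $[0,L)^2\times[-1,0)$ by blocks of size $r$, and let $g$ be the average of $g_0$ on each block. By Lemma \ref{lem:elem}(ii), $\|g_0-g\|^2\le Cr^2D^{-4}$.

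The function $g$ satisfies the bounds \eqref{omega} and is supported in a layer of unit thickness. Separating the pairs with $|x-y|\le D$ from the others, we get
\[
\iint\frac{|g(x)||g(y)|}{(1+|x-y|)^2}\dd x\dd y\le C\log D\int g^2+\frac1{D^2}\Big(\int|g|\Big)^2\le\frac{C\log D}{D^4}.
\]
Also $e^{-cr^2}(\int|g|)^2\le CD^{-4}$. Proposition \ref{prop:screen} thus gives $\Gamma(g)\le CD^{-4}\log D$, and \eqref{defect} follows from \eqref{semi}.

\paragraph{Step 4. Conclusion.}
We have $\bD^{-3}=D^{-3}+O(D^{-4})$, and the last term of \eqref{defect} has integral at most $CL/D^2$ over $[0,L]^2$. By \eqref{Ej}, \eqref{main} and \eqref{defect},
\[
\left|\int_{[0,L]^2}\mathcal T(y')\dd y'-\frac{\zeta(3)L^2}{\beta D^3}\right|\le C\left(\frac{L^2\log D}{D^4}+\frac L{D^2}\right).
\]
If $y'\notin[0,L]^2$, some ball of center $y$ and radius $\varrho=c(D+\tau)$ is disjoint from the support of $\rho$. Let $\eta$ be a fixed smooth radial probability density, rescaled to this ball. By Newton's theorem $E_j(y)=\beta^{-1}\ip{\partial_j\eta}\rho$, so \eqref{var} gives
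\[
\E[E_j(y)^2]\le\beta^{-2}\|\partial_j\eta\|^2\le C(D+\tau)^{-3}.
\]
The contribution of these points to \eqref{maxwell} is at most $C\int_0^\infty(L+\tau)(D+\tau)^{-3}\dd\tau\le CL/D^2$. This proves Theorem \ref{theo:force}.\qed

\section{Free energy and neutral plates: proof of Theorem \ref{theo:free}}\label{sec:free}
\paragraph{Step 1. Integrating the force.}
When $D=L$, the charges of the two plates are supported in $LK$ and $LK'$, where
\[
K:=[-\tfrac14,\tfrac54]^2\times[-\tfrac54,\tfrac14],\qquad K':=[-\tfrac14,\tfrac54]^2\times[\tfrac34,\tfrac94].
\]
Applying Lemma \ref{lem:two} to $\mathcal D_L^{-1}\rho$ and $\mathcal D_L^{-1}\rho'$ in \eqref{ratio} gives $|W(L)|\le C$. We then write $W(D)=W(L)+\int_D^LF(t)\dd t$ and use Theorem \ref{theo:force}. This proves the first estimate.

\paragraph{Step 2. The probability of neutrality.}
Let $Q=(Q_1,Q_2)\in\mathbb Z^2$ be the net charges of the plates under the joint Gibbs measure. For $\vartheta\in\R^2$, the computation of Section \ref{sec:dom} gives $\E[e^{i\vartheta\cdot Q}]=Z_\La^{-1}\mathbf E[\Xi(w_{\phi,\vartheta})]$, where
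\[
w_{\phi,\vartheta}(x):=\sum_sz_s(x)\cos\big(\phi(\nu_{x,s})+\vartheta_j\nu_s(\R^3)\big)\qquad\text{for }x\in\La_j.
\]
This expectation is positive by Lemma \ref{lem:Xi}. By Fourier inversion, $\PP(Q=m)\le\PP(Q=0)$ for all $m\in\mathbb Z^2$.

Choose $\chi_j\in C_c^\infty(\R^3)$ equal to $1$ within distance $R$ of $\La_j$, equal to $0$ within distance $R$ of the other plate, and such that $\int|\nabla\chi_j|^2\le CL^2$. Then $Q_j=\ip{\mu_j}\rho$ with $\mu_j:=-\Delta\chi_j/(4\pi\beta)$, and \eqref{var} gives $\E[Q_j^2]\le CL^2$. With probability at least $\frac12$, the vector $Q$ therefore takes one of at most $CL^2$ values. It follows that $\PP(Q=0)\ge cL^{-2}$.

The same argument applies to each plate alone. Imposing neutrality thus changes the logarithm of each of the three partition functions by at most $C\log L$, which is the second estimate.\qed

\section{Charge fluctuations: proof of Theorem \ref{theo:CLT}}\label{sec:CLT}
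Let $\Gamma_\ell(\mu):=\Gamma(\mathcal D_\ell\mu)$, computed in the container $\ell A$. Since $\ip\mu{\rho^\ell}=\ip{\mathcal D_\ell\mu}\rho$, the statements \eqref{mgf}, \eqref{var} and \eqref{semi} hold for $\rho^\ell$ and $\Gamma_\ell$.

\paragraph{Step 1. Test charges in the body.}
Let $f\in C_c^\infty(A)$, so that $\mathcal D_\ell f=\ell^{-5/2}f(\cdot/\ell)$. Fix $r\ge1$, tile $\R^3$ by blocks of size $r$, and let $g$ be the average of $\mathcal D_\ell f$ on each block. For $\ell$ large, the blocks on which $g\neq0$ lie in $\ell A$. We have $|g|\le C_f\ell^{-5/2}$, and the support of $g$ has diameter at most $C_f\ell$, where $C_f$ depends on $f$ and $A$ but not on $r$. Lemma \ref{lem:elem}(ii) and Proposition \ref{prop:screen} give
\[
\Gamma_\ell(f)\le C_f\big(r^2\ell^{-2}+\ell^{-1}+e^{-cr^2}\big).
\]
Sending $\ell\to\infty$ and then $r\to\infty$, we get $\Gamma_\ell(f)\to0$. By \eqref{semi} and Lemma \ref{lem:H}(i), $\Gamma_\ell(\mu)\to0$ for every $\mu\in\HH_{\bar A}$. Applying \eqref{mgf} to the multiples of such a $\mu$ shows that $\ip\mu{\rho^\ell}$ converges in law to a centered Gaussian variable of variance $\|\mu\|^2$.

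\paragraph{Step 2. General test charges.}
The measure $\rho^\ell$ is supported in the closed $R/\ell$-neighborhood $K_\ell$ of $\bar A$. The spaces $\HH_{K_\ell}$ decrease to $\HH_{\bar A}$, so $P_{K_\ell}\to P_A$ strongly. For $\mu\in\HH$, \eqref{var} gives
\[
\E\big[\ip{\mu-P_A\mu}{\rho^\ell}^2\big]=\E\big[\ip{P_{K_\ell}\mu-P_A\mu}{\rho^\ell}^2\big]\le\|P_{K_\ell}\mu-P_A\mu\|^2\longrightarrow0.
\]
By Step 1, $\ip\mu{\rho^\ell}$ converges in law to a centered Gaussian variable of variance $\|P_A\mu\|^2$. Its exponential is uniformly integrable by \eqref{mgf}, and the theorem follows.\qed

\section{Bodies of arbitrary shape: proof of Theorem \ref{theo:shape}}\label{sec:shape}
The statement about $P_AP_BP_A=(P_AP_B)(P_AP_B)^*$ follows from Lemma \ref{lem:H}(ii). Let $K,K'$ be disjoint compact neighborhoods of $\bar A,\bar B$, and let $\rho^\ell,\rho'^\ell$ be the rescaled charges of independent gases in $\ell A,\ell B$. For $\ell$ large they belong to $\HH_K$ and $\HH_{K'}$. By \eqref{ratio},
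\[
e^{-\beta W(\ell A,\ell B)}=\E\big[e^{-V_\ell}\big],\qquad V_\ell:=\ip{\rho^\ell}{\rho'^\ell}.
\]
Lemma \ref{lem:two}, with some $p>1$, shows that $e^{-V_\ell}$ is uniformly integrable. It remains to find the limit in law of $V_\ell$.

Write $T=P_KP_{K'}=\sum_nt_n\,e_n\ip{e'_n}\cdot$ as before, and let $T_N$ be the sum of the first $N$ terms. Then $V_\ell=\ip{\rho^\ell}{T\rho'^\ell}$. Using independence and \eqref{var} twice, we have, uniformly in $\ell$,
\begin{equation}\label{tail}
\E\big[\ip{\rho^\ell}{(T-T_N)\rho'^\ell}^2\big]\le\sum_{n>N}t_n^2 .
\end{equation}
Let $\xi,\xi'$ be independent centered Gaussian processes on $\HH$ with covariance $\ip\cdot\cdot$. By Theorem \ref{theo:CLT} and the Cram\'er--Wold device, for $N$ fixed,
\[
\ip{\rho^\ell}{T_N\rho'^\ell}\ \xrightarrow[\ell\to\infty]{\text{law}}\ \sum_{n\le N}t_n\,\xi(P_Ae_n)\,\xi'(P_Be_n').
\]
The right-hand side is the bilinear Gaussian form with kernel $P_AT_NP_B$. As $N\to\infty$, this kernel converges in Hilbert--Schmidt norm to $P_ATP_B=P_AP_B$. In view of \eqref{tail}, $V_\ell$ converges in law to $\sum_n\alpha_n\xi_n\xi_n'$, where the $\alpha_n$ are the singular values of $P_AP_B$ and the $\xi_n,\xi_n'$ are independent standard Gaussian variables. Therefore
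\[
\lim_{\ell\to\infty}e^{-\beta W(\ell A,\ell B)}=\prod_n(1-\alpha_n^2)^{-1/2}=\det(1-P_AP_BP_A)^{-1/2},
\]
which concludes the proof.\qed

\appendix
\section{The energy space: proof of Lemma \ref{lem:H}}\label{app:H}
(i) Multiplication by a function of $C_c^\infty(\R^3)$ is bounded on $\dot H^1(\R^3)$ by the Sobolev inequality, hence on $\HH$ by duality. Using a partition of unity, we may assume that $\mu\in\HH_{\bar A}$ is supported either in $A$ or in a chart where $A$ lies above a Lipschitz graph. In the second case, a small upward translate of $\mu$ has compact support in $A$. Mollifying gives an element of $C_c^\infty(A)$. Translations and mollifications converge in $\HH$ by \eqref{norm}.

(ii) Let $\chi,\chi'\in C_c^\infty(\R^3)$ have disjoint supports and be equal to $1$ near $K$ and $K'$ respectively. The kernel $m(x,y):=\beta\chi(x)\chi'(y)/|x-y|$ belongs to $C_c^\infty(\R^6)$. For $\mu\in\HH_K$ and $\mu'\in\HH_{K'}$ we have $\ip\mu{\mu'}=(\mu\otimes\mu')(m)$. Since
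\[
\iint|\hat m(k,k')|^2|k|^2|k'|^2\dd k\dd k'<\infty,
\]
this bilinear form is Hilbert--Schmidt by \eqref{norm}, and so is $P_KP_{K'}$. Being compact, $P_KP_{K'}$ attains its norm at some unit vector. If the norm were $1$, this vector would belong to $\HH_K\cap\HH_{K'}=\{0\}$.\qed

\section{The repulsive gas: proof of Lemma \ref{lem:Xi}}\label{app:Xi}
If $\kappa=0$, then $u=0$ almost everywhere, $\Xi(w)=\exp\int w$, and the statement is clear. Assume $\kappa>0$, so that $a>0$. Say that $t\in[0,1]$ is \emph{admissible} if the conclusions of the lemma hold for all $w$ with $|w|\le tz_1$. The admissible values form an interval containing $0$.

Let $t$ be admissible and $|w|\le tz_1$. Set $f_x:=1-e^{-u(\cdot-x)}\in[0,1]$ and
\[
I_x(w):=\frac{\Xi(w(1-f_x))}{\Xi(w)}\in(0,e^a].
\]
The derivative of $\log\Xi$ at $w$ in the direction $h$ is $\int_\La h(y)I_y(w)\dd y$. Integrating along two segments, we obtain
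\begin{align*}
\log\Xi(w)&=\int_0^1\!\!\int_\La w(y)\,I_y(\tau w)\dd y\dd\tau\ \ge\ -z_1e^a|\La|,\\
\log I_x(w)&=-\int_0^1\!\!\int_\La f_x(y)w(y)\,I_y\big(w(1-\tau f_x)\big)\dd y\dd\tau\ \le\ tz_1\kappa e^a=ta.
\end{align*}
The map $\Xi$ is Lipschitz for the uniform norm on $\{|w|\le z_1\}$. The first bound therefore shows that the set of admissible values is closed. If $t<1$ is admissible, then $ta<a$, and the two bounds show that all slightly larger values are admissible. Hence $t=1$ is admissible.\qed

\end{document}
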